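\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Transport and monodromy of eigenvalues in elliptic and deformed Ginibre pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We follow the individual eigenvalues of $X_0+sX_1$ as $s$ moves along a fixed path in the complex plane. Here $X_0,X_1$ are independent $N\times N$ complex Ginibre matrices with arbitrary bounded deformations, a class which contains the complex elliptic ensembles. The velocity of an eigenvalue has fluctuations of order one, governed by its eigenvector self-overlap, and no noise is added during the motion. We prove that as $N\to\infty$ almost all bulk trajectories nevertheless follow an explicit deterministic flow, with a polynomial rate. The averaging sets in at every scale $N^{-1/2+\beta}$, $\beta>0$. For the elliptic ensembles the flow dilates the axes of the ellipse and conserves the mean self-overlap. For a Ginibre pencil, the permutation of the eigenvalues produced by a closed loop is asymptotically a rigid rotation of the spectrum through half the enclosed solid angle.
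\end{abstract}

\section{Introduction}

The non-Hermitian operators that model open systems usually depend on a parameter, and one observes how their eigenvalues move when it is tuned \cite{AGU}. This motion is organised by exceptional points, where two eigenvalues and their eigenvectors merge. A loop around such a point exchanges the two eigenvalues \cite{Heiss}. A generic pencil $X_0+sX_1$ of size $N$ has $N(N-1)$ exceptional points, and for Ginibre matrices they are spread uniformly over the Riemann sphere \cite{GSZ}.

The instantaneous motion is controlled by the non-orthogonality of eigenvectors. If $u$ and $v$ are unit right and left eigenvectors for a simple eigenvalue $\lambda$, then
\begin{equation}\label{vel}
\frac{d\lambda}{ds}=\frac{v^*X_1u}{v^*u},\qquad \mathcal O=\frac1{|v^*u|^2},
\end{equation}
where $\mathcal O$ is the self-overlap of Chalker and Mehlig \cite{CM}. If $X_1$ is an independent Ginibre or elliptic Ginibre matrix, the mean square velocity at $s=0$, given $X_0$, is $\mathcal O/N$. This quantity is of order one in the bulk, and its statistics are now well understood. Its law for the Ginibre ensemble was found in \cite{BD,F18} and shown to be universal in \cite{Osman}. Crumpton, Fyodorov and W\"urfel \cite{CFW} computed its mean in the elliptic ensembles.

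These results describe an infinitesimal perturbation. They leave open where a given eigenvalue goes under a finite one. Parametric correlations of the spectrum on the microscopic scale have recently been studied in \cite{FL,F26}. On the macroscopic scale there are explicit maps which push one limiting density onto another \cite{HH,Zhong,BYZ}, but these are statements about measures and do not follow an eigenvalue. When the entries perform Brownian motions, the eigenvalues are semimartingales with brackets given by the overlaps, and they move diffusively \cite{BD,GW}; see also \cite{BCH}. For a fixed path there is no such structure. The velocity changes completely on the scale $N^{-1/2}$, so a trajectory passes close to about $\sqrt N$ exceptional points. The whole motion is determined by its initial data, and it is not clear that the velocity should average out.

We prove that it does. The trajectories converge to the solutions of an ordinary differential equation whose coefficient is a ratio of two second derivatives of the logarithmic potential. We are not aware of an earlier law of large numbers for eigenvalue trajectories along a fixed path in this regime.

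The proof uses a small rotation of two singular vectors, which changes the velocity at one time and has a summable influence at other times. Such a rotation may change the past of the trajectory or its future, but it very rarely changes both. This splits the velocity into a part nearly orthogonal to the past and a part nearly orthogonal to the future. The splitting is modelled on the forward--backward decomposition of Lyons and Zheng \cite{LyZ}. It also borrows from Stein's exchangeable pairs \cite{Stein} and from the local modification arguments of percolation \cite{BK}. The main external input is the local law and the singular vector estimate of Cipolloni, Erd\H os, Henheik and Schr\"oder \cite{CEHS}.

Section \ref{sec:main} defines the ensembles and states the results. Section \ref{sec:finite} derives estimates for eigenvectors and for the stability of trajectories. The averaging argument and the proofs of the main results are in Section \ref{sec:asym}.

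\section{Statement and Discussion of the Main Results}\label{sec:main}

\subsection{Remarks on Ginibre pencils}

A Ginibre matrix has independent centred complex Gaussian entries of variance $1/N$. We write $\av M=N^{-1}\Tr M$.

\begin{defn}\label{def:pencil}
Fix $\theta_0,\theta_1,C_0>0$. Let $G_0,G_1$ be independent Ginibre matrices and let $A_0,A_1$ be deterministic matrices of norm at most $C_0$. The \emph{deformed Ginibre pencil} is
\[
X(s)=X_0+sX_1,\qquad X_l=A_l+\sqrt{\theta_l}\,G_l,\qquad s\in\C .
\]
Its mean is $A(s)=A_0+sA_1$, and its entries have variance $\theta(s)/N$, where $\theta(s)=\theta_0+|s|^2\theta_1$.
\end{defn}

\begin{rem}
A matrix from the complex elliptic Ginibre ensemble (eGinUE) with parameter $\tau\in[0,1)$ can be written as $\sqrt\tau\,H+\sqrt{1-\tau}\,G$, with $H$ an independent GUE matrix. After conditioning on the GUE parts, a pencil of two independent eGinUE matrices is covered by Definition \ref{def:pencil}. Our matrices are those of \cite{CFW} divided by $\sqrt N$.
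\end{rem}

\begin{defn}\label{def:V}
Put $a=A(s)-z$ and
\begin{equation}\label{U}
U(s,z)=\max_{x\ge0}\Big[\av{\log(a^*a+x)}-\frac{x}{\theta(s)}\Big].
\end{equation}
Denote the maximiser by $\omega(s,z)^2$. The \emph{bulk} is the set $\{\omega>0\}$. On it we define the \emph{transport velocity}
\begin{equation}\label{V}
V(s,z)=-\frac{\partial_s\partial_{\bar z}U}{\partial_z\partial_{\bar z}U}.
\end{equation}
\end{defn}

\begin{rem}
The function $\pi^{-1}\partial_z\partial_{\bar z}U$ is the density of the Brown measure of $A(s)$ plus a free circular element of variance $\theta(s)$ \cite{Zhong,BYZ}. By Eq.~\eqref{V}, the flow of $V$ along any path solves the continuity equation for this density. Geometrically, it is the parallel transport defined by the form $i\partial\bar\partial U$.
\end{rem}

Along a fixed piecewise smooth path the spectrum of $X(s)$ is almost surely simple, because matrices with a multiple eigenvalue form a set of real codimension two. The eigenvalues can therefore be continued along the path in a unique way.

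\subsection{Statement of Main Results}

\begin{thm}\label{thm:macro}
There is a numerical constant $c_0>0$ with the following property. Fix $\kappa>0$ and a piecewise $C^2$ path $\gamma:[0,\ell]\to\C$, parametrised by arc length. Let $\lambda_1(\alpha),\dots,\lambda_N(\alpha)$ be the eigenvalues of $X(\gamma(\alpha))$, continued along $\gamma$. Let $Z_i$ solve
\begin{equation}\label{ode}
Z_i'(\alpha)=\gamma'(\alpha)\,V\big(\gamma(\alpha),Z_i(\alpha)\big),\qquad Z_i(0)=\lambda_i(0),
\end{equation}
and let $I_i$ be the set of $\alpha$ such that $\omega(\gamma,Z_i)\ge\kappa$ on all of $[0,\alpha]$. For large $N$, uniformly in $A_0,A_1$, with probability at least $1-N^{-c_0}$ all but at most $N^{1-c_0}$ indices $i$ satisfy
\[
|\lambda_i(\alpha)-Z_i(\alpha)|\le N^{-c_0}\qquad\text{for all }\alpha\in I_i .
\]
\end{thm}

The averaging begins just above the scale $N^{-1/2}$ on which the velocity changes.

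\begin{thm}\label{thm:meso}
There is a numerical constant $c_1>0$ with the following property. Fix $\kappa>0$ and $\beta\in(0,1/8]$. Let $|s|\le C_0$, $1/2\le|e|\le1$ and $N^{-1/2+\beta}\le b\le N^{-3/8}$. Continue the eigenvalues along the segment from $s$ to $s+be$. Then, for large $N$,
\[
\frac1N\,\E\sum_{i:\ \omega(s,\lambda_i(s))\ge\kappa}\min\big\{1,\ |\lambda_i(s+be)-\lambda_i(s)-be\,V(s,\lambda_i(s))|\big\}\le b\,N^{-c_1\beta}.
\]
\end{thm}

\begin{rem}
The velocities themselves do not converge to $V$. Given $X(s)$, the derivative $d\lambda_i/ds$ is a complex Gaussian variable of variance $\theta_0\theta_1\mathcal O_i/(\theta(s)N)$. The theorems describe a cancellation in time.
\end{rem}

\subsubsection{Elliptic Ginibre ensembles}

\begin{cor}\label{cor:ell}
Let $X_0,X_1$ be independent eGinUE matrices with parameters $\tau_0,\tau_1\in[0,1)$. The matrix $X_0\cos\varphi+X_1\sin\varphi$ belongs to the eGinUE with parameter $\tau(\varphi)=\tau_0\cos^2\varphi+\tau_1\sin^2\varphi$. Continue its eigenvalues $\lambda_i(\varphi)$ in $\varphi$, and put
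\[
w_i(\varphi)=\frac{\RE\lambda_i(\varphi)}{1+\tau(\varphi)}+\mathrm i\,\frac{\IM\lambda_i(\varphi)}{1-\tau(\varphi)} .
\]
For every $\epsilon>0$, the fraction of indices with $\sup_{0\le\varphi\le2\pi}|w_i(\varphi)-w_i(0)|>\epsilon$ tends to zero in probability.
\end{cor}

\begin{rem}
In these coordinates the limiting scaled mean self-overlap in the bulk is $\pi^{-1}(1-|w|^2)$; see \cite{CFW} and the references there. It is therefore conserved along almost every trajectory. When $\tau_0=\tau_1$, almost every eigenvalue stays in place, although at $\varphi=\pi/2$ the matrix has been replaced by an independent copy.
\end{rem}

\subsubsection{Monodromy}

\begin{cor}\label{cor:berry}
Let $X_0,X_1$ be independent Ginibre matrices and let $\gamma$ be a closed piecewise $C^2$ path based at $s_0$. Let $\pi_\gamma$ be the permutation of the eigenvalues $\lambda_i$ of $X_0+s_0X_1$ obtained by continuation along $\gamma$, and put
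\[
\Theta=\IM\oint_\gamma\frac{\bar s\,ds}{1+|s|^2}.
\]
Fix $\kappa>0$. For large $N$, with probability at least $1-N^{-c_0}$, all but at most $N^{1-c_0}$ of the eigenvalues with $|\lambda_i|^2\le(1-\kappa)(1+|s_0|^2)$ satisfy
\[
|\lambda_{\pi_\gamma(i)}-e^{\mathrm i\Theta}\lambda_i|\le N^{-c_0}.
\]
\end{cor}

\begin{rem}
The angle $\Theta$ is half the solid angle enclosed by $\gamma$ on the Riemann sphere, like the Berry phase of a spin $1/2$ \cite{Berry}. As a check, a simple loop encloses on average $N(N-1)\Theta/2\pi$ exceptional points. This is also the winding of the discriminant under a rigid rotation of $N$ points through the angle $\Theta$.
\end{rem}

\subsection{Discussion of open problems}

Our exponents are very small, and we have not tried to optimise them. If the $\sqrt N$ microscopic displacements along a trajectory behave like independent ones, the true error in Theorem \ref{thm:macro} is $N^{-1/4}$, with Brownian fluctuations. We do not prove this. The proof needs both $\theta_0>0$ and $\theta_1>0$, so it does not cover a deterministic matrix perturbed by a Ginibre matrix. It also leaves open the spectral edge, weak non-Hermiticity, and real matrices, whose eigenvalues do collide on the real axis.

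\section{Derivation of the Estimates at Finite Matrix Size}\label{sec:finite}

\subsection{Preliminaries}

Fix $\varepsilon\in(0,1/10)$ and put $k=N^\varepsilon$ and $\eta=k/N$. Constants $c,C$ may depend on the fixed parameters. We write $x\preceq y$ if $x\le k^{C_*}y$ for large $N$, where $C_*$ is a \emph{numerical} constant, independent of all parameters. A quantity is \emph{negligible} if it is $O(N^{-D})$ for every $D$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. From now on $\PP$ and $\E$ include an independent uniform choice of one of the $N$ trajectories, denoted by $\lambda$.

In the bulk put $h=(a^*a+\omega^2)^{-1}$ and $\tilde h=(aa^*+\omega^2)^{-1}$. Then $\theta\av h=1$, $ah=\tilde ha$ and $aha^*=1-\omega^2\tilde h$. Define
\[
S(M_1,M_2)=\omega^2\av{\tilde hM_1hM_2^*}+\frac{\av{M_1h^2a^*}\av{ah^2M_2^*}}{\av{h^2}},\qquad S(M)=S(M,1).
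\]
Differentiating $\theta\av h=1$ gives $\partial_{\bar z}\omega^2=\av{h^2a}/\av{h^2}$. It follows that $\partial_{\bar z}\av{Mha^*}=-S(M)$ for fixed $M$, and that $S(a)=\theta^{-1}\partial_{\bar z}\omega^2$. With $\nu=\bar s\theta_1/\theta$, Eq.~\eqref{U} gives $\partial_zU=-\av{ha^*}$ and $\partial_sU=\av{A_1ha^*}+\nu\omega^2/\theta$. Hence
\begin{equation}\label{VS}
\partial_z\partial_{\bar z}U=S(1),\qquad V=\frac{S(A_1-\nu a)}{S(1)} .
\end{equation}
For bounded $s$ and $\omega\ge\kappa$ we have $|z|\le C$, $c\le h,\tilde h\le C$ and $S(1)\ge c$. So $\omega$ and $V$ have bounded derivatives in a neighbourhood of fixed size of this set, uniformly in $N$.

\begin{defn}
An \emph{admissible line} is a family $Y^t=Y+tN^{-1/2}Y'$, $|t|\le N^{1/4}$, where
\[
Y=A+\sqrt\theta\,G,\qquad Y'=A'+\nu(Y-A)+\rho\,G'.
\]
Here $G,G'$ are independent Ginibre matrices, $\|A\|,\|A'\|,|\nu|\le C$ and $c\le\theta,\rho\le C$. With $a=A-z$ we define $\omega(z)$ and $S$ as above, and put $V(z)=S(A'-\nu a)/S(1)$ and $\K_\kappa=\{z:\omega(z)\ge\kappa\}$.
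\end{defn}

The pair $Y=X(s)$, $Y'=eX_1$ gives an admissible line with $V(z)=eV(s,z)$. Moving the origin of an admissible line to time $t$ gives another one, whose parameters differ by $O(N^{-1/4})$. We denote its velocity by $V_t$. Thus estimates proved at time $0$ for every $\kappa$ hold at all times. We write $\dot\lambda=v^*Y'u/v^*u=\sqrt N\,d\lambda/dt$.

For $B=Y-z$, let $\sigma_1\le\dots\le\sigma_N$ be the singular values, with left and right singular vectors $v_j$ and $u_j$. Put $H_y=(B^*B+y^2)^{-1}$ and
\[
\mathcal G(y)=\begin{pmatrix}-\mathrm iy&B\\B^*&-\mathrm iy\end{pmatrix}^{-1},\qquad
\mathcal M(y)=\begin{pmatrix}-\mathrm i\omega_y&a\\a^*&-\mathrm i\omega_y\end{pmatrix}^{-1}.
\]
Here $\omega_y>\omega$ solves $1-y/\omega_y=\theta\av{(a^*a+\omega_y^2)^{-1}}$. On $\K_\kappa$ this gives $\omega_y=\omega+O(y)$. The lower right block of $\mathcal G$ is $\mathrm iyH_y$.

\begin{prop}[{\cite[Theorems 2.2 and 2.6]{CEHS}}]\label{prop:input}
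Let $z\in\K_\kappa$, $\eta\le y\le1$ and $\varepsilon'>0$. For deterministic unit vectors $x,x'$ and deterministic $M$ with $\|M\|\le C$, w.o.p.
\begin{gather}
\frac1N|\Tr(\mathcal G-\mathcal M)|\le\frac{N^{\varepsilon'}}{Ny},\qquad |x^*(\mathcal G-\mathcal M)x'|\le\frac{N^{\varepsilon'}}{\sqrt{Ny}},\label{ll}\\
|v_i^*Mu_j|\le N^{\varepsilon'-1/2}+C\delta_{ij}\,\frac j N\qquad(i,j\le cN).\label{eth}
\end{gather}
\end{prop}

In \cite{CEHS}, where $\theta=1$, the diagonal entries in Eq.~\eqref{eth} are centred at a bounded multiple of $\av{a\IM[(a^*a-(e_j+m(e_j))^2)^{-1}]M}$. There $m$ is the Stieltjes transform of the limiting symmetrised singular value law, and $e_j=O(j/N)$ is its $j$th quantile. This term is $O(j/N)$, because $m(0)=\mathrm i\omega$ and $|m'|\le1/(2(\IM m)^2)$.

We also use the bound of Banks, Kulkarni, Mukherjee and Srivastava \cite[Theorem 1.5]{BKMS}. For every Borel set $\K$ it states that
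\begin{equation}\label{bkms}
\E\big[\mathcal O\,\one(\lambda\in\K)\big]\le\frac{N\,\mathrm{area}(\K)}{\pi\theta}.
\end{equation}
Since $G'$ is independent of $Y$, this implies $\E[|\dot\lambda|^2\one(\lambda\in\K_\kappa)]\le CN$.

\subsection{Size of a perturbation near a spectral point}

For $B=Y^t-z$ put $D_R=(|B|+\eta)^{-1/2}$ and $D_L=(|B^*|+\eta)^{-1/2}$. We measure a perturbation $M$ by
\[
\|M\|_{t,z}=\|D_LMD_R\|_{\rm HS}.
\]

\begin{lem}\label{lem:sing}
The following hold w.o.p., simultaneously for $|t|\le N^{1/4}$ and $z\in\K_\kappa$.
\begin{itemize}
\item[(a)] For $\eta\le y\le1$ we have $c\le y\av{H_y}\le C$. At most $CNy$ singular values are below $y$, and at least $cNy$ are below $Cy$.
\item[(b)] $\|M\|_{t,z}\le k\sqrt N$. Here $M$ is any given sum of a bounded deterministic matrix and a bounded linear combination of $G$, $G'$ and one further independent Ginibre matrix.
\item[(c)] For $1\le R\le c\sqrt N$, at most $Ck^2R^2$ eigenvalues of $Y^t$ lie within $RN^{-1/2}$ of $z$.
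\item[(d)] Let $E$ be a given matrix of rank one which is a function of $Y$ and of variables independent of $(Y,Y')$. Then $\|E\|_{t,z}\le kN\|E\|/t^2$ for $|t|\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
By continuity, or by covering in case (c), it suffices to treat the points of a net of polynomial size.

(a) The bounds on $y\av{H_y}$ follow from Eq.~\eqref{ll} and give the upper count. By the upper count, the singular values above $\Lambda y$ contribute at most $C/\Lambda$ to $y\av{H_y}$. For a large constant $\Lambda$ this gives the lower count.

(b) Write $M$ as a bounded matrix independent of $Y^t$ plus a bounded multiple of $B$. Since $\|B\|_{t,z}\le\sqrt N$, we may take $M$ deterministic. By (a), $\sigma_j+\eta\ge cj/N$, so
\[
\|M\|_{t,z}^2\le CN^2\sum_{i,j}\frac{|v_i^*Mu_j|^2}{ij}.
\]
By Eq.~\eqref{eth}, the terms with $i,j\le cN$ contribute at most $CN^{1+2\varepsilon'}\log^2N$. The other terms contribute at most $CN\log N$, because $\|M\|\le C$.

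(c) Put $K=N^{-1/2}D_LD_R$, so that $\|K\|_{\rm HS}\le k$. We have $D_LBD_R=Q(1-K_0)$, with $Q$ unitary and $K_0=\eta(|B|+\eta)^{-1}$. By (a), $\|K_0\|_{\rm HS}^2\le Ck$. The function
\[
f(w)=\det(1-K_0-wQ^*K)\,e^{\Tr(K_0+wQ^*K)}
\]
vanishes exactly when $z+wN^{-1/2}$ is an eigenvalue. The inequality $|\det(1-M)e^{\Tr M}|\le e^{\|M\|_{\rm HS}^2/2}$ gives $\log|f|\le Ck^2$ for $|w|\le2$. If $\sigma_1\ge N^{-D}$, then $\log|f(0)|\ge-C_Dk\log N$. The event $\sigma_1<N^{-D}$ has probability at most $CN^{3-2D}$, as one sees from the distance of each row to the span of the others. Jensen's formula now bounds the number of zeros in $|w|\le1$ by $Ck^2$.

(d) Let $x$ be a unit vector, measurable in the same way as $E$. Put $b=Bx$ and $B_\perp=B(1-xx^*)$. By the Schur complement formula,
\[
(x^*H_yx)^{-1}=y^2\big(1+b^*(B_\perp B_\perp^*+y^2)^{-1}b\big).
\]
Given $Y$, $x$ and $B_\perp$, the vector $b$ is Gaussian with covariance $\rho^2t^2N^{-2}$ times the identity. By (a), $B_\perp$ has at least $cNy\ge ck$ singular values below $Cy$. The projection of $b$ on the corresponding left singular vectors has squared norm at least $ct^2y/N$ w.o.p., whatever the mean of $b$. Hence $x^*H_yx\le CN/(t^2y)$ for $\eta\le y\le1$. Since $(\sigma+\eta)^{-1}\le C\int_\eta^\infty(\sigma^2+y^2)^{-1}dy$, we obtain $\|D_Rx\|^2\le CNt^{-2}\log N$. The same bound holds for $D_L$, and (d) follows.
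\end{proof}

\subsection{Parametrisation by left and right eigenvectors}\label{sec:KR}

Let $\lambda$ be an eigenvalue of $Y$ and put $B=Y-\lambda$. Then $\sigma_1=0$, $u=u_1$ and $v=v_1$. Let $B':u^\perp\to v^\perp$ be the restriction of $B$, and let $\mathsf p$ be the density of $Y$. For $\Psi\ge0$,
\begin{equation}\label{KR}
\E\,\Psi(\lambda,Y)=\frac1N\int d^2z\int\mathsf m(dB)\,|v^*u|^2\,\mathsf p(z+B)\,\Psi(z,z+B),
\end{equation}
where $\mathsf m(dB)=|\det B'|^4\,du\,dv\,dB'$. Here $du$ and $dv$ are Fubini--Study volumes, of total mass $\pi^{N-1}/(N-1)!$. Indeed, the differential of $(z,u,v,B')\mapsto Y$ is block triangular. Its diagonal blocks are $dz\mapsto(v^*u)dz$, $du\mapsto-B'du$, $dv\mapsto-dv^*B'$, and the identity on $B'$. Related formulas are used in \cite{F18,F25,MO,Osman}.

The measure $\mathsf m$ is invariant under multiplication by unitary matrices on either side. We give the singular vectors uniformly random phases, subject to $B=\sum_j\sigma_jv_ju_j^*$. Then under $\mathsf m$ the frame $(u_1,\dots,u_N)$ is Haar distributed, given the $\sigma_j$ and the $v_j$. Consequently \emph{any fixed unitary rotation of the pair $(u_1,u_j)$ preserves $\mathsf m$}. It also preserves $\lambda$, $v$ and all singular values.

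Introduce
\[
\xi_j=\sqrt N\,v^*u_j,\qquad \zeta_j=\sqrt N\,v^*\big(Y'-V(\lambda)\big)u_j,\qquad \xi=\xi_1,\quad\zeta=\zeta_1 .
\]
Then $\mathcal O=N/|\xi|^2$ and $\dot\lambda-V(\lambda)=\zeta/\xi$. Let $\mathcal J=\{j\ge2:\sigma_j\le k\eta\}$. Let $(p_j)_{j\in\mathcal J}$ be the probability weights proportional to $(\sigma_j^2+\eta^2)^{-1}$.

\begin{defn}
An eigenvalue $\lambda\in\K_\kappa$ is \emph{regular} if parts (a) and (b) of Lemma \ref{lem:sing} hold at $(0,\lambda)$, with $M=1,\ Y-A,\ Y'-A'$, and if
\begin{equation}\label{reg}
\max_{j\in\mathcal J\cup\{1\}}(|\xi_j|+|\zeta_j|)\le Ck,\qquad
\max_{j\in\mathcal J}(|\xi|^2+|\xi_j|^2)\ge c,\qquad
\Big|\sum_{j\in\mathcal J}p_j\bar\xi_j\zeta_j\Big|\le Ck^{-1/4}.
\end{equation}
\end{defn}

The last condition is the only place where the value of $V$ matters.

\begin{prop}\label{prop:reg}
The probability that $\lambda\in\K_\kappa$ is not regular is negligible. Moreover, $\E(N\sigma_2)^{-4}\le C$.
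\end{prop}

\begin{proof}
Let $P_u$ and $P_v$ be the orthogonal projections on $u^\perp$ and $v^\perp$. Integrating the Gaussian density in Eq.~\eqref{KR} gives
\begin{equation}\label{KR2}
\E\Psi=\frac1N\Big(\frac N{\pi\theta}\Big)^{2N-1}\int d^2z\,du\,dv\ |v^*u|^2e^{-\frac N\theta(\|au\|^2+\|P_ua^*v\|^2)}\,\E_G\big[|\det B'|^4\Psi\big],
\end{equation}
where now $B=P_v(a+\sqrt\theta\,G)P_u$.

\emph{The second singular value.} Let $d_i$ be the distance from the $i$th row of $B'$ to the span of the other rows. Then $\sigma_2^{-4}\le N\sum_id_i^{-4}$. Given the other rows, $|\det B'|$ is proportional to $d_i$, and $d_i$ is the modulus of a complex Gaussian variable of variance $\theta/N$. Under the weight $|\det B'|^4$ the mean of $d_i^{-4}$ is therefore at most $N^2/\theta^2$. This proves the second claim.

\emph{The determinant.} We use the following duality \cite{Grela,LZ}. Let $b$ be a square matrix. Let $W$, of the same size, and $Q$, of size $q\times q$, have independent centred complex Gaussian entries of one common variance. Then
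\[
\E|\det(b+W)|^{2q}=\E\prod_{l=1}^q\det(b^*b+x_l),
\]
where the $x_l$ are the eigenvalues of $QQ^*$. We take $q=4$ and let $b:u^\perp\to v^\perp$ be the compression of $a$. By interlacing, $\det(b^*b+x)\le N\det(a^*a+x+1/N)$. By Eq.~\eqref{U},
\[
e^{-Nx/\theta}\det(b^*b+x)\le CNe^{NU}e^{-N(x-2\theta)_+/2\theta}.
\]
Integrating over $Q$ gives $\E_G|\det B'|^8\le N^Ce^{4NU}$.

\emph{The eigenvectors.} For $c\le K\le C$ define the measure
\[
\mu_K(du)=(N/\pi\theta)^N\det K\;e^{-Nu^*Ku/\theta}\,du .
\]
Put $K=a^*a+\omega^2$ and $K_u=aP_ua^*+\omega^2$, so that $\det K\le C\det K_u$. The Cauchy--Schwarz inequality in Eq.~\eqref{KR2} bounds the probability of any event $\mathcal A\subset\{\lambda\in\K_\kappa\}$ by
\begin{equation}\label{ref}
N^C\int_{\K_\kappa}d^2z\int\mu_K(du)\,\mu_{K_u}(dv)\ \PP_{G,G'}(\mathcal A)^{1/2}.
\end{equation}
Let $x$ be a centred Gaussian vector with covariance $\theta K^{-1}/N$. In polar coordinates, $\mu_K$ is at most $CN$ times the law of $x/\|x\|$ restricted to the event $1\le\|x\|^2\le1+1/N$. Note also that $K_u^{-1}-\tilde h$ has rank at most one. Gaussian concentration therefore shows that, for a given bounded $M$ and outside a negligible set,
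\begin{equation}\label{quad}
u^*Mu=\theta\av{hM},\qquad v^*Mv=\theta\av{\tilde hM},\qquad v^*Mu=0,
\end{equation}
each up to an error $O(N^{\varepsilon'-1/2})$.

\emph{The resolvent.} Let $\mathcal G$ be the resolvent for $a+\sqrt\theta\,G$, and let $\Sigma$ be the matrix with columns $(v,0)$ and $(0,u)$. The resolvent for $B$ is
\[
\mathcal G-\mathcal G\Sigma(\Sigma^*\mathcal G\Sigma)^{-1}\Sigma^*\mathcal G+\mathrm iy^{-1}\Sigma\Sigma^* .
\]
Let $y\in\{\eta,k\eta\}$ and $x_l=(0,M_l^*v)$, with $M_1,M_2$ bounded. In Eq.~\eqref{ref} the matrix $G$ is independent of $u$ and $v$. So Eqs.~\eqref{ll} and \eqref{quad} give, up to errors $O(k^{-1/4})$,
\begin{align*}
\Sigma^*\mathcal G\Sigma&=\mathrm i\omega\theta\av{h^2}\,1_2,& x_1^*\mathcal Gx_2&=\mathrm i\omega\theta\av{\tilde hM_1hM_2^*},\\
x_1^*\mathcal G\Sigma&=\big(\theta\av{M_1h^2a^*},\,0\big),&\Sigma^*\mathcal Gx_2&=\big(\theta\av{ah^2M_2^*},\,0\big)^T .
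\end{align*}
The term with $\Sigma\Sigma^*$ contributes $O(N^{2\varepsilon'}/k)$. Thus
\begin{equation}\label{two}
y\,v^*M_1H_yM_2^*v=\frac\theta\omega\,S(M_1,M_2)+O(k^{-1/4}).
\end{equation}

\emph{Conclusion.} Since $v^*B=0$, we have $\zeta_j=\sqrt Nv^*Mu_j$ with $M=A'-\nu a-V+\rho G'$. We condition on $G'$. By the definition of $V$, we have $S(M)=\rho S(G')$, which is $O(N^{-1/2})$ w.o.p. Eq.~\eqref{two} at $y=k\eta$, with $M_1=M_2\in\{1,M\}$, gives the first bound in Eq.~\eqref{reg}. It also shows that the singular values above $k\eta$ contribute $O(1/k)$ to the left side of Eq.~\eqref{two} at $y=\eta$. By Eq.~\eqref{quad}, the index $j=1$ contributes $O(k^{-1/2})$. Therefore
\[
\frac\eta N\sum_{j\in\mathcal J}\frac{|\xi_j|^2}{\sigma_j^2+\eta^2}\ge c,\qquad
\frac\eta N\sum_{j\in\mathcal J}\frac{\bar\xi_j\zeta_j}{\sigma_j^2+\eta^2}=O(k^{-1/4}).
\]
By Lemma \ref{lem:sing}(a), the sum $(\eta/N)\sum_{j\in\mathcal J}(\sigma_j^2+\eta^2)^{-1}$ lies between $c$ and $C$. The other two bounds in Eq.~\eqref{reg} follow.
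\end{proof}

\subsection{Large self-overlaps}

Rotating the pair $(u_1,u_j)$, with $j\in\mathcal J$, through an angle of order $\vartheta$ adds to $Y$ the matrix
\begin{equation}\label{E}
E=\sigma_jv_j(u_j^{\rm new}-u_j)^*,\qquad \|E\|\le C\vartheta k\eta,\qquad v^*E=0 .
\end{equation}
If $M$ satisfies Lemma \ref{lem:sing}(b) at $(0,\lambda)$, then
\begin{equation}\label{trace}
|\Tr M^*E|\le\|M\|_{0,\lambda}\,\|D_L^{-1}ED_R^{-1}\|_{\rm HS}\preceq\vartheta N^{-3/2}.
\end{equation}

\begin{lem}\label{lem:small}
Let $0<\varrho\le1$ and $\varrho\le|t|\le N^{1/4}$. Let $F\ge0$ be a function of $Y^t$, of the eigenvalue $\lambda$ of $Y$, and of the singular values of $Y-\lambda$. Then for all $x>0$,
\[
\E\big[F\,\one(\lambda\text{ regular},\ |\xi|^2\le x)\big]\preceq x^2\varrho^{-5}\,\E F .
\]
\end{lem}

\begin{proof}
Use Eq.~\eqref{KR} with the joint density $\mathsf p$ of $(Y,Y^t)$, keeping $Y^t$ fixed. Adding $E$ to $Y$ then changes $Y'$ by $-\sqrt NE/t$. The function $\log\mathsf p$ is $-N$ times a quadratic form with bounded coefficients in the centred matrices $Y^t$ and $Y'$, plus a constant. By Eq.~\eqref{trace}, a rotation started at a regular point changes $\log\mathsf p$ by $\preceq\vartheta/|t|+\vartheta^2/t^2$. Hence $\mathsf p$ changes by at most a factor $2$ for $\vartheta\le\vartheta_0=k^{-C_*}\varrho$.

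At a regular point there is some $j\le Ck^2$ in $\mathcal J$ with $Q=|\xi|^2+|\xi_j|^2\ge c$. Fix such a $j$ and consider an orbit of $SU(2)$ acting on $(u_1,u_j)$. Both $F$ and $Q$ are constant on the orbit, and $|\xi|^2/Q$ is uniform on $[0,1]$ under Haar measure. Let $\mathsf p_*$ be the supremum of $\mathsf p$ over the regular points of the orbit. Then
\[
\int|\xi|^2\,\one(\text{regular},\ |\xi|^2\le x)\,\mathsf p\le\frac{x^2\mathsf p_*}Q,\qquad
\int|\xi|^2\,\mathsf p\ge c\,Q\,\vartheta_0^5\,\mathsf p_* .
\]
For the second bound, integrate over a ball of radius $\vartheta_0$ about a point where $\mathsf p_*$ is nearly attained. This ball has measure at least $c\vartheta_0^3$, and $|\xi|^2\ge cQ\vartheta_0^2$ on a fixed fraction of it. Now integrate over the orbits and sum over $j$.
\end{proof}

Put $\varsigma=\min(1,N\sigma_2)$. Lemma \ref{lem:small} with $t=1$, together with Proposition \ref{prop:reg}, gives
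\[
\PP(\text{regular},\ |\xi|^2\le x,\ \varsigma\le y)\preceq x^2y^4\qquad(0<y\le1).
\]
Summing over dyadic values of $\varsigma$, we get
\begin{equation}\label{static}
\PP(\text{regular},\ |\xi|^2\varsigma\le x,\ \varsigma\le y)\preceq x^2y^2 .
\end{equation}
On the regular set $|\dot\lambda|\preceq1/|\xi|$, so $\E[|\dot\lambda|^3\one(\text{regular})]\preceq1$. The irregular set makes a negligible contribution to $\E[|\dot\lambda|\one(\lambda\in\K_\kappa)]$, by Eq.~\eqref{bkms}. We apply these facts on $\K_{\kappa/2}$, up to the time at which the trajectory leaves a disc. H\"older's and Markov's inequalities then give, for $T\ge1$ and $R\le c\sqrt N$,
\begin{equation}\label{disp}
\PP\Big(\lambda(0)\in\K_\kappa,\ \sup_{|t|\le T}|\lambda(t)-\lambda(0)|\ge RN^{-1/2}\Big)\preceq(T/R)^3 .
\end{equation}
This argument only uses estimates at a single time, so it also applies along an arc of a $C^2$ path.

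\subsection{Stability of trajectories}

\begin{lem}\label{lem:rouche}
Let $\lambda$ be a simple eigenvalue of $Y$ with $\|1\|_{0,\lambda}\le k\sqrt N$. There is a disc about $\lambda$ with the following property. Whenever $\|\Delta\|_{0,\lambda}\le k^{-7}|\xi|^2\varsigma$, the matrix $Y+\Delta$ has exactly one eigenvalue in the disc, counted with multiplicity, and none on its boundary.
\end{lem}

\begin{proof}
Put $K=N^{-1/2}D_LD_R$ and $\tilde\Delta=D_L\Delta D_R$. Then $\|K\|\le k$ and $v^*Ku=\xi/k$, so $|\xi|\le k^2$. We look for zeros of $\det(D_LBD_R+\tilde\Delta-wK)$ in the disc $|w|\le w_0=|\xi|\varsigma k^{-5}$. In this disc $\|\tilde\Delta-wK\|\le2kw_0\le2\varsigma k^{-2}$. The matrix $D_LBD_R$ has null vectors $u$ and $v$, and its other singular values are at least $\varsigma/2k$. So the block $u^\perp\to v^\perp$ stays invertible, with inverse bounded by $4k/\varsigma$. Its Schur complement $f(w)$ satisfies
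\[
\Big|f(w)+\frac{w\xi}k\Big|\le\|\tilde\Delta\|+\frac{4k}\varsigma(2kw_0)^2\le17k^{-7}|\xi|^2\varsigma<\frac{w_0|\xi|}k .
\]
Rouch\'e's theorem completes the proof.
\end{proof}

\begin{defn}
Let $I$ be an interval of length one and let $0<x<1$. Divide $I$ into $\lceil1/x\rceil$ equal cells. The trajectory is \emph{$x$-stable on $I$} if, at every endpoint of a cell, it lies in $\K_{\kappa/2}$ and satisfies $|\xi|^2\varsigma\ge k^9x$.
\end{defn}

By Eq.~\eqref{static} and a union bound,
\begin{equation}\label{unstable}
\PP\big(\lambda(t)\in\K_{\kappa/2}\text{ on }I,\ \text{but not $x$-stable on }I\big)\preceq x,
\end{equation}
up to a negligible term.

\begin{lem}\label{lem:hom}
Assume that Lemma \ref{lem:sing}(b) holds for $M=1$ and $M=Y'$, and that the trajectory is $x$-stable on $I$. Let $\Delta(t,\mathsf s)$ be continuous on $I\times[0,1]^d$, with $\Delta(t,0)=0$. Suppose that $\|\Delta(t,\mathsf s)\|_{t',z}\le x$ for all $t,t'\in I$, all $\mathsf s$, and all $z\in\K_{\kappa/2}$. Then $\lambda(t)$ extends to a continuous simple eigenvalue $\lambda(t,\mathsf s)$ of $Y^t+\Delta(t,\mathsf s)$.
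\end{lem}

\begin{proof}
On a cell with endpoint $t'$, the total perturbation of $Y^{t'}$ has norm at most $kx+x\le k^2x$. Lemma \ref{lem:rouche} gives the extension on that cell. Extensions on adjacent cells agree, because a simple eigenvalue has a unique continuation in $\mathsf s$.
\end{proof}

For the same reason, extensions on adjacent intervals agree.

We now fix the scales. Let $p$ be a large numerical constant, chosen at the end of Section \ref{sec:decomp}, and put
\begin{equation}\label{scales}
r=k^{-p},\qquad\delta=r^{400},\qquad L_0=\lceil\delta^{-3}\rceil,\qquad x_n=\frac{k^4\delta}{(1+n)^2}.
\end{equation}
We assume that $\delta^{-17}\le N^{1/8}$. The exponents hidden in $\preceq$ do not depend on $p$. Let $\U^-$ be the event that the trajectory is $x_n$-stable on $[-n-1,-n]$ for all $0\le n<L_0$. Let $\U^+$ be the same event for the intervals $[n,n+1]$. Eqs.~\eqref{disp} and \eqref{unstable} give, in either time direction and for $1\le L\le N^{1/8}$,
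\begin{equation}\label{far}
\PP\big(\lambda(0)\in\K_\kappa,\ x_n\text{-stability fails for some }L\le n\le N^{1/8}\big)\preceq\frac\delta L+\frac1N .
\end{equation}
Each of $\U^\pm$ fails with probability $\preceq\delta$. The key point is that a simultaneous failure is much rarer.

\begin{prop}\label{prop:both}
$\PP\big(\lambda(0)\in\K_\kappa,\ \text{neither }\U^-\text{ nor }\U^+\text{ holds}\big)\preceq\delta r^4$.
\end{prop}

\begin{proof}
Put $\varrho=r^4$, so that $\delta=\varrho^{100}$, and put $R=\varrho^{-40}$. We may assume that the trajectory stays in $\K_{\kappa/2}$ and is regular at all grid times. We discard four events.
\begin{itemize}
\item[(i)] A failure with $n\ge1/\varrho$. By Eq.~\eqref{far} it has probability $\preceq\delta\varrho$.
\item[(ii)] A failure at a grid time $|t|\le\varrho$. By Eq.~\eqref{static} it has probability $\preceq\delta\varrho$.
\item[(iii)] A failure at a grid time where $\varsigma\le\varrho$. By Eq.~\eqref{static} it has probability $\preceq\delta\varrho^2$.
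\item[(iv)] A displacement of at least $RN^{-1/2}$ during $|t|\le2/\varrho$. By Eq.~\eqref{disp} it has probability $\preceq(\varrho R)^{-3}\le\delta\varrho$.
\end{itemize}
What remains is that, for some grid times $t<-\varrho$ and $t'>\varrho$ with $n<1/\varrho$, both values of $|\xi|^2$ are at most $x=k^{13}\delta/\varrho$ and $|\lambda(t)-\lambda(t')|\le2RN^{-1/2}$. There are $O(\varrho^{-6}\delta^{-2})$ such pairs of times.

For each pair, apply Lemma \ref{lem:small} with the origin at $t'$. Take for $F$ the number of eigenvalues of $Y^t$ which lie in $\K_{\kappa/2}$, satisfy $|\xi|^2\le x$, and are within $2RN^{-1/2}$ of $\lambda(t')$. Exchanging the two sums over eigenvalues and using Lemma \ref{lem:sing}(c), we find
\[
\E F\preceq R^2\,\PP\big(\lambda(t)\in\K_{\kappa/2},\ |\xi(t)|^2\le x\big)\preceq R^2x^2 .
\]
So each pair has probability $\preceq x^4R^2\varrho^{-5}$. The total is $\preceq\delta^2R^2\varrho^{-15}=\delta\varrho^5$.
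\end{proof}

\section{Asymptotic Analysis for large matrix size}\label{sec:asym}

\subsection{Averaging of the velocity}\label{sec:decomp}

\begin{prop}\label{prop:avg}
There is a numerical constant $q$ such that, for every admissible line and $k^q\le T\le N^{1/8}$,
\[
\E\,\Big|\frac1T\int_0^T\one(\lambda(t)\in\K_\kappa)\big(\dot\lambda(t)-V_t(\lambda(t))\big)\,dt\Big|\le Ck^{-1/4}.
\]
\end{prop}

\begin{proof}
We use the scales of Eq.~\eqref{scales} and take $q\ge6800p$, so that $T\ge\delta^{-17}$.

\medskip\noindent\emph{Step 1: an antisymmetric function.}
Let $G''$ be a further independent Ginibre matrix and put $\tilde Y'=Y'+\delta^{10}G''$. For each $t$ consider the \emph{auxiliary line}
\[
\tilde Y^{t'}=Y^t+(t'-t)N^{-1/2}\tilde Y'.
\]
It is admissible with origin $t$ and has the same $V_t$. Its purpose is to let us change $Y^t$ while keeping both $\tilde Y'$ and the true matrix at a distant time fixed. Below, $\zeta_j$, regularity and the events $\U^\pm$ refer to this line and to $\lambda=\lambda(t)$. By Eq.~\eqref{bkms},
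\begin{equation}\label{aux}
\E\big[\one(\lambda\in\K_\kappa)\,|\dot\lambda-V_t-\zeta/\xi|\big]\le C\delta^{10}.
\end{equation}

Choose $j\in\mathcal J$ with probability $p_j$, and choose $\vartheta=\pm\delta$ with equal probabilities. Let $\Phi$ be the map
\[
u_1\mapsto u_1\cos\vartheta+u_j\sin\vartheta,\qquad u_j\mapsto u_j\cos\vartheta-u_1\sin\vartheta,\qquad\vartheta\mapsto-\vartheta,
\]
which keeps $j$ and $\tilde Y'$ fixed. It is an involution. It preserves $\mathsf m$ and the weights $p_j$, and it adds to $Y^t$ a matrix $E$ as in Eq.~\eqref{E}, with $\|E\|\le\delta k\eta$. The new values of $\xi$ and $\zeta$ are
\[
\hat\xi=\xi\cos\vartheta+\xi_j\sin\vartheta,\qquad\hat\zeta=\zeta\cos\vartheta+\zeta_j\sin\vartheta .
\]
Let $\psi$ be a function with values in $[0,1]$ and Lipschitz constant $1/r$, equal to $0$ for $|\xi|\le r$ and to $1$ for $|\xi|\ge2r$. Define
\[
J(t)=\psi(\xi)\,\psi(\hat\xi)\,\frac{\bar\xi\zeta-\overline{\hat\xi}\,\hat\zeta}{|\xi|^2\sin^2\delta}
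\]
if $\lambda\in\K_\kappa$ and $|\xi|^2+|\xi_j|^2+|\zeta|^2+|\zeta_j|^2\le k^3$. Put $J(t)=0$ otherwise, and also if $\mathcal J$ is empty. These conditions are invariant under $\Phi$, and they hold at regular points of $\K_\kappa$. Hence $|\xi|^2J$ changes sign under $\Phi$, and
\[
|J|\le J_*:=Ck^3\delta^{-1}r^{-2}.
\]

Let $\E_t$ denote expectation given $(Y^t,\tilde Y',\lambda(t))$. The average over the sign of $\vartheta$ of $(\bar\xi\zeta-\overline{\hat\xi}\hat\zeta)/\sin^2\delta$ is exactly $\bar\xi\zeta-\bar\xi_j\zeta_j$. At a regular point $|\psi(\hat\xi)-\psi(\xi)|\le Ck\delta r^{-1}\one(|\xi|\le3r)$. Therefore
\[
\E_tJ=\psi(\xi)^2\Big(\frac\zeta\xi-\frac1{|\xi|^2}\sum_{j\in\mathcal J}p_j\bar\xi_j\zeta_j\Big)+O(k^3r^{-3})\,\one(|\xi|\le3r).
\]
By Lemma \ref{lem:small}, the last term has expectation $\preceq r$, and removing the factor $\psi^2$ from $\zeta/\xi$ costs $\preceq r^3$. By Eqs.~\eqref{reg} and \eqref{bkms}, the term with the sum has expectation $O(k^{-1/4})$ in modulus. Together with Eq.~\eqref{aux} and Proposition \ref{prop:reg}, this gives
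\begin{equation}\label{stein}
\E\,\big|\one(\lambda\in\K_\kappa)(\dot\lambda-V_t)-\E_tJ\big|\le Ck^{-1/4}+k^{C_*}r .
\end{equation}

\medskip\noindent\emph{Step 2: the forward and backward parts.}
Let $\chi^\pm$ be the indicator that $\U^\pm$ holds for the configuration or for its image under $\Phi$. Both indicators are invariant under $\Phi$. Write $J=J^-+J^++J^0$, where
\[
J^-=J\chi^-,\qquad J^+=J(1-\chi^-)\chi^+,\qquad J^0=J(1-\chi^-)(1-\chi^+).
\]
By Proposition \ref{prop:both},
\begin{equation}\label{J0}
\E|J^0|\preceq J_*\delta r^4\preceq r^2 .
\end{equation}
Put $f^\pm(t)=\E_tJ^\pm(t)$. Each is a function of $(Y^t,\tilde Y',\lambda(t))$, bounded by $J_*$. We claim that
\begin{equation}\label{orth}
\big|\E\big[f^\pm(t)\,\overline{f^\pm(t_0)}\big]\big|\preceq J_*^2\,\delta^4\qquad\text{for }t,t_0\in[0,T],\quad|t-t_0|\ge\delta^{-13}.
\end{equation}
We prove this for $f^-$, taking $t_0<t$. The proof for $f^+$ is the same with $t_0>t$.

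Put $F=\overline{f^-(t_0)}$, so that the expectation in Eq.~\eqref{orth} is $\E[J^-(t)F]$. Use $(Y^t,Y^{t_0},\tilde Y')$ as coordinates, with joint density $\mathsf p$, and apply Eq.~\eqref{KR} to $Y^t$. Let $\Phi$ keep $Y^{t_0}$ and $\tilde Y'$ fixed. On the true line it then acts by
\begin{equation}\label{move}
Y^{t'}\longmapsto Y^{t'}+\frac{t'-t_0}{t-t_0}\,E .
\end{equation}
The value of $F$ is unchanged unless the new trajectory through $\lambda(t)$ arrives at a different eigenvalue of $Y^{t_0}$. Call this event $\mathcal C$. It is invariant under $\Phi$.

Let $\hat{\mathsf p}$ and $\hat F$ be the values after $\Phi$. Since $|\xi|^2J^-$ is antisymmetric, we may replace $\mathsf pF$ in the integral by $(\mathsf pF-\hat{\mathsf p}\hat F)/2$. We have
\[
|\mathsf pF-\hat{\mathsf p}\hat F|\le J_*(\mathsf p+\hat{\mathsf p})\min\{1,|\log(\hat{\mathsf p}/\mathsf p)|\}+2J_*\min(\mathsf p,\hat{\mathsf p})\,\one_{\mathcal C}.
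\]
Also $\chi^-\le\one_{\U^-}+\one_{\U^-}\circ\Phi$. Using the symmetry once more, we obtain
\begin{equation}\label{pair}
|\E[J^-F]|\le J_*^2\,\E\big[\one(\lambda\in\K_\kappa)\min\{1,|\log(\hat{\mathsf p}/\mathsf p)|\}\big]+2J_*^2\,\PP(\lambda\in\K_\kappa,\ \U^-,\ \mathcal C).
\end{equation}

Under $\Phi$ the matrix $Y'$ changes by $\sqrt NE/(t-t_0)$, and $G''$ changes by $-\delta^{-10}$ times this amount. By Eq.~\eqref{trace}, applied to the centred matrices $Y^{t_0}$, $Y'$ and $G''$, we have w.o.p.
\[
|\log(\hat{\mathsf p}/\mathsf p)|\preceq\frac{\delta}{\delta^{10}(t-t_0)}\le\delta^4 .
\]
This bounds the first term in Eq.~\eqref{pair}.

\medskip\noindent\emph{Step 3: the past is preserved.}
It remains to show that the probability in Eq.~\eqref{pair} is $\preceq\delta^4$. Suppose that $\U^-$ holds. On $[t-L_0,t]$ consider the family
\[
\tilde Y^{t'}-\mathsf s_1(t'-t)N^{-1/2}\delta^{10}G''+\mathsf s_2\frac{t'-t_0}{t-t_0}E,\qquad\mathsf s_1,\mathsf s_2\in[0,1].
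\]
For $\mathsf s_1=1$ it interpolates between the true line and its image in Eq.~\eqref{move}. Let $n\le t-t'\le n+1$, and measure perturbations with respect to the auxiliary line. By Lemma \ref{lem:sing}(b), the term with $G''$ has norm at most $k\delta^{10}L_0$ w.o.p. The matrix $E$ depends only on $Y^t$ and on independent choices. So by Lemma \ref{lem:sing}(d), or by the bound $\|E\|/\eta$ when $n=0$, it has norm at most $4k^3\delta/(1+n)^2$ w.o.p. The sum of the two norms is less than $x_n$.

Lemma \ref{lem:hom} therefore gives a continuous simple eigenvalue of the whole family. At $t'=t$ it equals $\lambda(t)$ for all $\mathsf s_1,\mathsf s_2$, because $v^*E=0$. On the face $\mathsf s_1=1$ it thus interpolates between the old and the new true trajectory.

On $[t_0,t-L_0]$ we take the true line as the base. By Eq.~\eqref{far}, its trajectory is $x_n$-stable on all the remaining unit intervals, except with probability $\preceq\delta/L_0+1/N\preceq\delta^4$. When it is, Lemmas \ref{lem:sing}(d) and \ref{lem:hom} extend the interpolation in $\mathsf s_2$ down to $t'=t_0$. There the perturbation vanishes, so the eigenvalue does not depend on $\mathsf s_2$. Hence $\mathcal C$ does not occur, and Eq.~\eqref{orth} is proved.

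\medskip\noindent\emph{Step 4: conclusion.}
Expanding the square and using Eq.~\eqref{orth},
\[
\E\,\Big|\frac1T\int_0^Tf^\pm(t)\,dt\Big|^2\preceq J_*^2\Big(\frac{\delta^{-13}}T+\delta^4\Big)\preceq\delta^2r^{-4}\le r^2 .
\]
With Eqs.~\eqref{stein} and \eqref{J0}, the quantity in the proposition is at most $Ck^{-1/4}+k^{C_*}r$. The numerical constant $C_*$ does not depend on $p$, so we may take $p=C_*+1$.
\end{proof}

We enlarge $q$, if necessary, so that $k^q\le N^{1/8}$ implies $k^{C_*}\le N^{1/32}$ for each of the finitely many numerical constants $C_*$ used below.

\subsection{Proof of Theorems \ref{thm:meso} and \ref{thm:macro}}

\begin{proof}[Proof of Theorem \ref{thm:meso}]
Take $\varepsilon=\beta/q$ and $T=b\sqrt N$. By Eq.~\eqref{disp}, a trajectory starting in $\K_\kappa$ moves by more than $b^{1/2}$ with probability $\preceq b^{3/2}$. Otherwise it stays in $\K_{\kappa/2}$, and $V_t(\lambda(t))=eV(s,\lambda(0))+O(b^{1/2})$. Now $\lambda(T)-\lambda(0)=N^{-1/2}\int_0^T\dot\lambda\,dt$. By Proposition \ref{prop:avg} on $\K_{\kappa/2}$, the expectation in the theorem is at most $Cbk^{-1/4}+k^{C_*}b^{3/2}$. This gives the claim with $c_1=1/(5q)$.
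\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:macro}]
Enlarge $C_0$ so that $|\gamma|\le C_0$. Take $\beta=1/9$ and $\varepsilon=\beta/q$. Cut $\gamma$ at points $\alpha_n$ into $C^2$ arcs whose lengths lie in $[b/2,b]$, where $b=N^{-3/8}$. Write $s_n=\gamma(\alpha_n)$ and $z_n=\lambda(\alpha_n)$, and put
\[
\Xi_n=\one\big(\omega(s_n,z_n)\ge\kappa/2\big)\min\big\{1,\ |z_{n+1}-z_n-(s_{n+1}-s_n)V(s_n,z_n)|\big\}.
\]

We first compare an arc with its chord. The corresponding matrices differ by $O(b^2)X_1$, and this difference vanishes at both ends. By Lemma \ref{lem:sing}(b), its norm with respect to the chord is at most $x=k^2N^{-1/4}$. The chord consists of $O(N^{1/8})$ unit intervals. By Eqs.~\eqref{disp} and \eqref{unstable} and Lemma \ref{lem:hom}, continuation along the arc and along the chord therefore give the same endpoint, except with probability $\preceq N^{1/8}x\preceq N^{-1/8}$.

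Eq.~\eqref{disp} on the arc gives $\E\,\Xi_n^2\preceq b^2$. By the Cauchy--Schwarz inequality, the exceptional event contributes $\preceq bN^{-1/16}$ to $\E\,\Xi_n$. With Theorem \ref{thm:meso} we obtain
\[
\E\sum_n\Xi_n\le N^{-2c_2}
\]
for a numerical constant $c_2\in(0,1/8)$. By Eq.~\eqref{disp} again, the probability that some arc with $\omega(s_n,z_n)\ge\kappa/2$ carries a displacement larger than $N^{-1/8}$ is $\preceq b^{-1}(bN^{1/8})^3=N^{-3/8}$.

Outside an event of probability $2N^{-c_2}$, no such displacement occurs and $\sum_n\Xi_n\le N^{-c_2}$. Then $(z_n)$ is an Euler scheme for Eq.~\eqref{ode} with total error at most $N^{-c_2}$, as long as $\omega(s_n,z_n)\ge\kappa/2$. The field $V$ is Lipschitz in a fixed neighbourhood of $\{\omega\ge\kappa\}$. Induction on $n$ and the discrete Gronwall inequality show that the condition on $\omega$ persists and that $|\lambda-Z|\le CN^{-c_2}$ throughout the corresponding interval $I_i$.

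The expected fraction of exceptional indices is thus at most $2N^{-c_2}$. Markov's inequality gives the theorem with $c_0=c_2/3$.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:ell} and \ref{cor:berry}}

\begin{proof}[Proof of Corollary \ref{cor:berry}]
For $A_0=A_1=0$ and $\theta_0=\theta_1=1$, Eqs.~\eqref{U} and \eqref{VS} give
\[
\omega^2=1+|s|^2-|z|^2,\qquad V=\frac{\bar s\,z}{1+|s|^2}.
\]
So $Z(\alpha)=Z(0)\exp\int_0^\alpha\bar\gamma\,d\gamma/(1+|\gamma|^2)$. The ratio $|Z|^2/(1+|\gamma|^2)$ is constant, and hence $\omega^2\ge\kappa$ along the whole path. For a closed path the exponential equals $e^{\mathrm i\Theta}$. Theorem \ref{thm:macro} now applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
Condition on the GUE parts, so that $A_l=\sqrt{\tau_l}H_l$ and $\theta_l=1-\tau_l$. These matrices are bounded with probability tending to one, and they converge in moments to free semicircular elements. It follows that $\omega$ and $V$ converge in probability, uniformly on compact subsets of the limiting bulk, to the same expressions evaluated on the free limit.

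To compute the limit, put $\Sigma=1+|s|^2$, $\Gamma=\tau_0+s^2\tau_1$, $m=\omega\av h$ and $g=\partial_zU=-\av{ha^*}$. The $2\times2$ Dyson equation for the Hermitisation of the semicircular combination $A(s)$ reads
\[
\frac m{m^2+|g|^2}=\omega+(\tau_0+|s|^2\tau_1)\,m,\qquad\frac{\bar g}{m^2+|g|^2}=z-\Gamma g .
\]
In the bulk $\omega=\theta m$, so $m^2+|g|^2=1/\Sigma$ and $z=\Sigma\bar g+\Gamma g$. The bulk is therefore the ellipse $|g|^2<1/\Sigma$. Differentiating $z=\Sigma\bar g+\Gamma g$ and its conjugate in $s$ and in $z$ gives
\[
V=-\frac{\partial_s\bar g}{\partial_z\bar g}=\bar s\,\bar g+\Big(2s\tau_1-\frac{\bar s\,\Gamma}\Sigma\Big)g .
\]
For real $s$, the real and imaginary parts of Eq.~\eqref{ode} become
\[
\frac d{ds}\RE Z=\RE Z\,\frac d{ds}\log\frac{\Sigma+\Gamma}{\sqrt\Sigma},\qquad
\frac d{ds}\IM Z=\IM Z\,\frac d{ds}\log\frac{\Sigma-\Gamma}{\sqrt\Sigma}.
\]
With $s=\tan\varphi$ we have $\Gamma/\Sigma=\tau(\varphi)$ and $X_0\cos\varphi+X_1\sin\varphi=\pm X(s)/\sqrt\Sigma$. Hence the flow keeps $w$ constant, and it does not leave the bulk.

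Cover $[0,2\pi]$ by finitely many intervals on which $|\tan\varphi|\le1$ or $|\cot\varphi|\le1$. On the latter, exchange the roles of $X_0$ and $X_1$. By the elliptic law \cite{SCSS}, the fraction of eigenvalues with $|w|>1-\kappa$ at the start of an interval is asymptotically at most $2\kappa$. Apply Theorem \ref{thm:macro} on each interval, and let first $N\to\infty$ and then $\kappa\to0$.
\end{proof}

\end{document}
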